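\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\swapnumbers
\theoremstyle{plain}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rems}[subsection]{Remarks}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\Lam}{\Lambda}
\newcommand{\Sig}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\sh}{\langle n\rangle}
\newcommand{\xra}{\xrightarrow}
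\newcommand{\HH}{\operatorname{HH}_0}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\md}{\operatorname{mod}}

\title{$n$-Angulated Categories beyond the Standard Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Gei\ss, Keller and Oppermann, an $(n-2)$-cluster tilting
subcategory of a triangulated category is $n$-angulated if it is invariant
under the $(n-2)$-fold shift. We show that these categories satisfy trace
identities which do not follow from the axioms. For every $n\geq 4$ and every
field, we construct an $n$-angulation on the projective modules over a
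finite-dimensional symmetric algebra which does not arise in this way from any
triangulated category. We also show, for every $n\geq 4$, that the ambient
triangulated category need not be unique. This answers two questions of Kvamme.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Context}
Gei\ss, Keller and Oppermann introduced $n$-angulated categories
in~\cite{GKO}. Their main theorem, the \emph{standard construction}, puts an
$n$-angulation on each $(n-2)$-cluster tilting subcategory $\cF$ of a
triangulated category with $\cF[n-2]=\cF$. One would like to know whether the
conclusion of this theorem is the strongest possible, that is, whether every
$n$-angulated category with split idempotents is obtained in this way.

The known results point to a positive answer. Every $d$-abelian category is
a cluster tilting subcategory of an abelian category~\cite{Kv1,EN}.
Kvamme~\cite{Kv2} proved the analogous statements for weakly idempotent
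complete $d$-exact categories and \emph{algebraic} $n$-angulated categories.
In the presence of a dg enhancement, existence and uniqueness theorems for the
ambient category are due to Jasso--Muro~\cite{JM} and Tomonaga~\cite{To}.
Kvamme asks whether the ambient triangulated category exists without the
assumption of algebraicity, and whether it is unique
\cite[Questions~2 and~3]{Kv2}. A non-algebraic $n$-angulated category does not
by itself settle the first question, since the ambient category is not
required to have any model. In this paper we
\begin{itemize}
\item strengthen the conclusion of the standard construction by identities
which hold for an arbitrary ambient category, and
\item answer both questions in the negative for all $n\geq 4$, the first one
over every field.
\end{itemize}

\subsection{Contents}
In Section~\ref{s:traces}, we extend the universal trace of a cluster tilting
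subcategory to all nilpotent endomorphisms of the ambient category
(Theorem~\ref{t:trace}). The construction is modelled on Lenzing's argument for
rings of finite global dimension~\cite{Le} and on Tate's trace of finite potent
operators~\cite{Ta}.

In Section~\ref{s:identities}, we deduce two identities for the action of the
suspension on traces (Theorem~\ref{t:identities}). They hold in every
$n$-angulated category given by the standard construction, without any
finiteness assumption.

In Section~\ref{s:twist}, we show that the suspension of an $n$-angulation can
be twisted by certain automorphisms which are the identity modulo the socle.
The idea of such a twist is due to D\'iaz Cabrera and Muro~\cite{DM1}, who used
it for $n=3$ and the preprojective algebra of type $\mathbb{L}_2$. He and
Le~\cite{HL} proved the octahedral axiom for that example.

In Section~\ref{s:nonstandard}, we construct, for every $n\geq 4$ and every
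field, an $n$-angulated category which violates the identities
(Theorem~\ref{t:main}). This is our main result. For even $n$ one can take
$\proj k[x]/(x^3)$ with the suspension $x\mapsto x+x^2$.

Finally, in Section~\ref{s:unique}, we give for each $n\geq 4$ two inequivalent
triangulated categories from which the standard construction produces the same
$n$-angulated category (Theorem~\ref{t:unique}). These examples are defined
over an imperfect field of characteristic $2$.

All categories are additive and essentially small.

\section{Traces}\label{s:traces}

\begin{defn}
Let $\HH(\cF)$ be the quotient of $\bigoplus_{P\in\cF}\End(P)$ by the subgroup
generated by the elements $uv-vu$ with $u\colon P\to Q$ and $v\colon Q\to P$.
We write $[f]$ for the class of $f$. Two endomorphisms of an object are
\emph{jointly nilpotent} if all sufficiently long words in them vanish.

A functorially finite full subcategory $\cF$ of a triangulated category $\cT$
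is \emph{$d$-cluster tilting} if
\[
\cF=\{X\mid \cT(\cF,X[i])=0,\ 0<i<d\}=\{X\mid \cT(X,\cF[i])=0,\ 0<i<d\}.
\]
\end{defn}

\begin{theo}\label{t:trace}
Let $\cF\subseteq\cT$ be $d$-cluster tilting, $d\geq 2$. One can assign to each
nilpotent endomorphism $f$ in $\cT$ an element $\Tr(f)\in\HH(\cF)$ such that
\begin{itemize}
\item[(T1)] $\Tr(f)=[f]$ if $f$ is an endomorphism of an object of $\cF$;
\item[(T2)] $\Tr(uv)=\Tr(vu)$ for $u\colon X\to Y$ and $v\colon Y\to X$ with
$uv$ nilpotent;
\item[(T3)] $\Tr(f+g)=\Tr(f)+\Tr(g)$ if $f$ and $g$ are jointly nilpotent.
\end{itemize}
\end{theo}

We need some preparation. For $X\in\cT$ choose a triangle
\begin{equation}\label{e:approx}
X'\xra{\iota}P_X\xra{p}X\to X'[1]
\end{equation}
where $p$ is a right $\cF$-approximation. Put $X^{(0)}=X$ and
$X^{(j+1)}=(X^{(j)})'$. By induction, $\cT(\cF,X^{(j)}[i])=0$ for
$1\leq i\leq j\leq d-1$. Hence $X^{(d-1)}\in\cF$.

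Let $\cI$ be the ideal of morphisms which factor through $\cF$. By a
\emph{trace on an ideal} we mean a family of additive maps $\tau$ from the
endomorphisms in the ideal to $\HH(\cF)$ such that $\tau(uv)=\tau(vu)$ whenever
$u$ belongs to the ideal.

\begin{lem}
For $u\colon X\to P$ and $v\colon P\to X$ with $P\in\cF$, put $\tau(vu)=[uv]$.
This defines a trace on $\cI$.
\end{lem}

\begin{proof}
Additivity and the trace property are immediate once $\tau$ is well defined.
Using direct sums, it suffices to show that $vu=0$ implies $[uv]=0$. With the
notation of~\eqref{e:approx}, write $v=pv'$. Then $pv'u=0$, so $v'u=\iota w$
for some $w\colon X\to X'$. We obtain $[uv]=[v'up]=[\iota(wp)]$ and
$(wp)\iota=0$. Thus we may replace $(X,u,v)$ by $(X',\iota,wp)$. After $d-1$
steps $X$ lies in $\cF$, and then $[uv]=[vu]=0$.
\end{proof}

The next lemma is a standard consequence of the left triangulated structure on
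$\cA=\cT/\cI$, cf.~\cite{BM}. We include the argument.

\begin{lem}\label{l:gldim}
The category $\md\cA$ of finitely presented $\cA$-modules is abelian, and each
of its objects has a finite resolution by representable functors.
\end{lem}

\begin{proof}
Call a triangle $U\to V\to W\to U[1]$ admissible if
$\cT(\cF,V)\to\cT(\cF,W)$ is surjective. In this case
$\cA(-,U)\to\cA(-,V)\to\cA(-,W)$ is exact. Any morphism $V\to W$ becomes the
second map of an admissible triangle after adding $P_W$ to $V$.

Given an admissible triangle, apply the octahedral axiom to $V\to W\to W'[1]$.
Since $P_W\to W\to U[1]$ vanishes, we get a triangle
$W'\to U\oplus P_W\to V\to W'[1]$ whose second map extends $U\to V$. It is
again admissible, because $W\to W'[1]$ annihilates all maps from $\cF$.
Iterating, we obtain an exact sequence
\[
\cdots\to\cA(-,U')\to\cA(-,V')\to\cA(-,W')\to\cA(-,U)\to\cA(-,V)\to\cA(-,W).
\]
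Its terms vanish eventually. In particular $\cA$ has weak kernels, so
$\md\cA$ is abelian.
\end{proof}

Let $\cR$ be the following category. An object is a finite sequence
$X=(X_r\xra{\pa}\cdots\xra{\pa}X_0)$ in $\cT$ such that $\cA(-,X)$ is a
resolution of a module $HX$. In particular $\pa^2\in\cI$. A morphism is a
family $f=(f_j\colon X_j\to Y_j)$ of morphisms of $\cT$ with
$\pa f-f\pa\in\cI$. By Lemma~\ref{l:gldim}, the functor
$H\colon\cR\to\md\cA$ is full and essentially surjective. Its kernel $\cJ$
consists of the morphisms $\pa h+h\pa+e$ with $e\in\cI$. We view $\cT$ as the
full subcategory of sequences concentrated in degree $0$.

\begin{lem}
Put $\str(e)=\sum_j(-1)^j\tau(e_j)$. The formula
$\tau(\pa h+h\pa+e)=\str(e)$ extends $\tau$ to a trace on $\cJ$.
\end{lem}

\begin{proof}
Note that $\str$ vanishes on graded commutators with one entry in $\cI$.
Suppose $\pa h+h\pa\in\cI$. Since modules have no negative self-extensions, we
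have $h=\pa k-k\pa+e'$ with $k$ of degree $2$ and $e'\in\cI$. Then
\[
\str(\pa h+h\pa)=\str(\pa^2k-k\pa^2)+\str(\pa e'+e'\pa)=0.
\]
So $\tau$ is well defined. Now let $f=\pa h+h\pa+e\colon X\to Y$, let
$g\colon Y\to X$ be any morphism, and put $c=g\pa-\pa g\in\cI$. Then
\[
gf=\pa(gh)+(gh)\pa+ch+ge,\qquad fg=\pa(hg)+(hg)\pa-hc+eg.
\]
As $c$ and $h$ have odd degree, $\tau(gf)=\tau(fg)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:trace}]
A \emph{flag} on $X\in\cR$ is a sequence
$X=X^0\leftarrow X^1\leftarrow X^2\leftarrow\cdots$ in $\cR$ which $H$ sends to
a sequence of monomorphisms, with $HX^r=0$ for some $r$. The least such $r$ is
its length. Every finite filtration of $HX$ in $\md\cA$ comes from a flag. An
endomorphism $f$ \emph{lowers} the flag if $f(HX^i)\subseteq HX^{i+1}$ for all
$i$.

(1) For a given flag we define $\Tr$ on the lowering endomorphisms, so that it
is additive and agrees with $\tau$ on $\cJ$. If the length is $0$, put
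$\Tr=\tau$. Otherwise let $j\colon X^1\to X$ be the first map of the flag.
Write $f=jf'+e$ with $e\in\cJ$, and put inductively
\[
\Tr(f)=\tau(e)+\Tr(f'j),
\]
using the flag $X^1\leftarrow X^2\leftarrow\cdots$ on $X^1$. Any other choice
of $(f',e)$ is $(f'+c,e-jc)$ with $c\in\cJ$. It gives the same value since
$\tau(jc)=\tau(cj)$. The two required properties follow.

(2) Let $X$ and $Y$ carry flags, and let $u\colon X\to Y$ and $v\colon Y\to X$
satisfy $u(HX^i)\subseteq HY^i$ and $v(HY^i)\subseteq HX^{i+1}$. We claim that
$\Tr(vu)=\Tr(uv)$. If $HX=0$, then $u\in\cJ$ and the claim holds. Otherwise
write $v=jv'+e$ with $e\in\cJ$. Then
\[
\Tr(vu)=\tau(eu)+\Tr(v'uj),\qquad \Tr(uv)=\tau(ue)+\Tr(ujv').
\]
The maps $v'\colon Y\to X^1$ and $uj\colon X^1\to Y$ satisfy the same
hypotheses as $u$ and $v$. We conclude by induction on the sum of the lengths.

(3) The element $\Tr(f)$ does not depend on the flag lowered by $f$. Indeed,
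put $M^i=HX^i$ and $M=M^0$. For $s\geq 1$ choose a flag on $X$ inducing the
filtration
\[
M\supseteq fM\supseteq\cdots\supseteq f^sM\supseteq f^sM^1\supseteq
f^sM^2\supseteq\cdots,
\]
and for $s=0$ take the given flag. Apply (2) to $u=1$, from the $(s+1)$-st flag
to the $s$-th, and $v=f$. It shows that all these flags give the same value.
For large $s$ the filtration is $(f^iM)_i$, which depends only on $f$. Two
flags inducing the same filtration give the same value, again by (2).

(4) Thus $\Tr(f)$ is defined for each nilpotent endomorphism in $\cT$.
Property (T1) holds because $HX=0$ for $X\in\cF$. For (T2) apply (2) with
$HY^i=(uv)^iHY$ and $HX^{i+1}=v(HY^i)$. For (T3) let $HX^i$ be the sum of the
images of the words of length $i$ in $f$ and $g$.
\end{proof}

\section{Identities for the standard construction}\label{s:identities}

\begin{defn}
Let $n=d+2\geq 4$, and let $\cF\subseteq\cT$ be $d$-cluster tilting with
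$\cF[d]=\cF$. By \cite[Theorem~1]{GKO}, $\cF$ is $n$-angulated with suspension
$\Sig=[d]$. Its $n$-angles are the sequences
$X^1\to\cdots\to X^n\to X^1[d]$ in $\cF$ obtained by splicing triangles
$Z^i\to X^{i+1}\to Z^{i+1}\to Z^i[1]$, $1\leq i\leq d$, with $Z^1=X^1$ and
$Z^{d+1}=X^n$. We call an $n$-angulated category \emph{standard} if it is
equivalent to one of this form.
\end{defn}

\begin{theo}\label{t:identities}
Let $\cF$ be a standard $n$-angulated category with suspension $\Sig$, where
$n\geq 4$, and let $P\in\cF$.
\begin{itemize}
\item[(a)] If $g,g'\in\End(P)$ are jointly nilpotent, $g^2=g'^2$ and
$g^3=g'^3$, then
\[
[\Sig(g-g')]=(-1)^n[g-g']\quad\text{in }\HH(\cF).
\]
\item[(b)] If $g\in\End(P)$ is nilpotent, then $[\Sig g]-(-1)^n[g]$ is
divisible by $n-2$ in $\HH(\cF)$.
\end{itemize}
\end{theo}

Both parts rest on the following observation.

\begin{lem}\label{l:square}
If $s$ is an endomorphism in $\cT$ with $s^2=0$, then
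$\Tr(s[j])=(-1)^j\Tr(s)$ for all $j\geq 0$.
\end{lem}

\begin{proof}
It suffices to treat $j=1$. Choose a triangle $X\xra{s}X\xra{i}W\xra{p}X[1]$.
Since $s^2=0$, we have $s=hi$ for some $h\colon W\to X$. Complete $(1,h)$ to a
morphism $(1,h,h')$ from the rotated triangle $(i,p,-s[1])$ to $(s,i,p)$. Then
$ih=h'p$ and $ph'=-s[1]$. By (T2) and (T3),
\[
\Tr(s)=\Tr(ih)=\Tr(ph')=-\Tr(s[1]).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:identities}]
(a) Put $e=g-g'$ and $f=g^2=g'^2$, so that $ef=0$. Let $i\colon P\to X$ be a
cone of $f$ and $i'\colon P\to Y$ a cone of $g'$. The octahedral axiom for
$f=g'g'$ gives a triangle $Y\xra{u}X\xra{v}Y\to Y[1]$ with $ui'=ig'$ and
$vi=i'$. Hence $s=uv$ satisfies $s^2=0$ and $si=ig'$. Choose
$\hat e\colon X\to P$ with $\hat ei=e$, and put $t=i\hat e$. Then
\[
(s+t)^2=iq,\qquad\text{where } q=g'\hat e+\hat es+e\hat e\colon X\to P .
\]
We have $qi=g'e+eg'+e^2=g^2-g'^2=0$, so $q$ factors through $P[1]$. But
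$\cT(P[1],P)\cong\cT(P[d],P[d-1])=0$. Therefore $(s+t)^2=0$.

For each word $w$ in two letters we have $w(s,t)\,t=i\,w(g',e)\,\hat e$, which
vanishes if $w$ is long. Together with $s^2=0$, this shows that $s$ and $t$ are
jointly nilpotent. Applying Lemma~\ref{l:square} to $s+t$ and to $s$, and
subtracting, we find $\Tr(t[d])=(-1)^d\Tr(t)$. By (T1) and (T2), $\Tr(t)=[e]$
and $\Tr(t[d])=[\Sig e]$.

(b) Let $g^r=0$. For $0\leq l\leq r$ let $i_l\colon P\to X_l$ be a cone of
$g^l$, with $X_0=0$ and $X_r=P\oplus P[1]$. Suppose that $s,s'\in\End(X_l)$
both complete $(g,g)$ to an endomorphism of the triangle on $g^l$. Every word
of length $r$ in $s,s'$ factors through $i_l$ and annihilates $i_l$. So $s$ and
$s'$ are jointly nilpotent. Moreover $s-s'=i_lc$ for some $c$, and
$(ci_l)^2=0$. Lemma~\ref{l:square} gives
\begin{equation}\label{e:diff}
\Tr(s[j])-\Tr(s'[j])=\Tr((ci_l)[j])=(-1)^j[ci_l].
\end{equation}
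Let $u_l\colon X_l\to X_{l+1}$ complete $(1,g)$, and let
$v_l\colon X_{l+1}\to X_l$ complete $(g,1)$, to morphisms of triangles.
Apply~\eqref{e:diff} to the pairs $(v_lu_l,u_{l-1}v_{l-1})$ for $0<l<r$ and to
$(g\oplus g[1],u_{r-1}v_{r-1})$. Summing up and using (T2), we get
\[
\Tr(g[j])+\Tr(g[j+1])=(-1)^j\delta
\]
with $\delta\in\HH(\cF)$ independent of $j$. The alternating sum over
$0\leq j<d$ is $[g]-(-1)^d[\Sig g]=d\delta$.
\end{proof}

\section{Twisting $n$-angulations}\label{s:twist}

In this section $n\geq 3$. Let $\Lam$ be a finite-dimensional symmetric algebra
over a field $K$, without simple blocks, such that $\Lam/\rad\Lam\cong K^m$.
Let $e_1,\dots,e_m$ be a complete set of primitive orthogonal idempotents. We
identify $\cF=\proj\Lam$ with the category of matrices with entries in the
spaces $e_i\Lam e_j$. The symmetrizing form $\tr\colon\Lam\to K$ induces a map
$\tr\colon\HH(\cF)\to K$, and $\tr(uv)$ is a perfect pairing between
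$\cF(P,Q)$ and $\cF(Q,P)$.

\subsection{Acyclic complexes}\label{ss:acyclic}
Let $\cK$ be the homotopy category of acyclic complexes
$X=(X^j,\pa^j\colon X^j\to X^{j+1})$ over $\cF$. It is equivalent to the stable
category of $\Lam$-modules. A complex is \emph{minimal} if its differentials
are radical. Every acyclic complex is isomorphic to the sum of a minimal one
and a contractible one whose differentials have only entries $0$ and $e_i$.
The map $u\mapsto u^0$ gives an isomorphism
\begin{equation}\label{e:hom}
\cK(X,Y)\cong\{u^0\colon X^0\to Y^0\mid \pa^0u^0\pa^{-1}=0\}\big/
\{\pa^{-1}h+h'\pa^0\}.
\end{equation}
Taking annihilators with respect to $\tr$, we see that the dual of this space
is
\[
\{s\colon Y^0\to X^0\mid s\pa^{-1}=0,\ \pa^0s=0\}\big/\{\pa^{-1}k\pa^0\}.
\]
Thus we recover Auslander--Reiten duality in the form of a natural perfect
pairing
\begin{equation}\label{e:dual}
\cK(X,Y)\times\cK(Y,X[-1])\to K,\qquad (u,z)\mapsto\tr(\pa^{-1}z^0u^0).
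\end{equation}

\subsection{Heller's parametrization}\label{ss:heller}
Let $X\sh$ be the complex $(X^{j+n},\pa^{j+n})_j$, with no change of sign.
Let $\Sig$ be an automorphism of $\cF$. The exact $n$-$\Sig$-sequences
of~\cite{GKO} are the acyclic complexes with $X\sh=\Sig X$. Their morphisms are
the chain maps with $f\sh=\Sig f$. We call such complexes and maps
\emph{periodic}. The parametrization of \cite[Section~3]{GKO}, transported to
$\cK$, reads as follows. The pre-$n$-angulations of $(\cF,\Sig)$, that is, the
classes satisfying the axioms (F1)--(F3), correspond bijectively to the natural
isomorphisms $\Theta_X\colon X\sh\to\Sig X$ on $\cK$ with
$\Theta_{X[1]}=\Theta_X[1]$. The $n$-angles are the periodic $X$ with
$\Theta_X=1$ in $\cK$.

For a chain map $f\colon X\to Y$ we write
$Y\xra{\iota}C(f)\xra{\pi}X[1]$ for the mapping cone, where
$C(f)^j=X^{j+1}\oplus Y^j$. By (F3), each commutative square $(f^1,f^2)$
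between the first maps of two $n$-angles extends to a periodic chain map $f$.
The remaining axiom (F4) of an $n$-angulation requires that $f$ can be chosen
so that $C(f)$ is an $n$-angle.

The functor $\sh$ and the functors induced by automorphisms of $\cF$ commute
with $[1]$ and with cones. Let $\theta$ be a natural transformation on $\cK$
between two such functors, with $\theta_{X[1]}=\theta_X[1]$. We call $\theta$
\emph{good} if, for each $f\colon X\to Y$, the class $\theta_{C(f)}$ contains a
lower triangular chain map whose diagonal entries represent $\theta_X[1]$ and
$\theta_Y$. The condition depends only on the isomorphism class of $f$ as a
morphism of $\cK$. Indeed, this class determines the sequence
$Y\to C(f)\to X[1]$ up to isomorphism and split sequences of contractible
complexes. Compositions of good transformations are good.

The following is a variant of the criteria of He--Le \cite[Theorem~B]{HL}, for
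$n=3$, and of D\'iaz Cabrera--Muro~\cite{DM2}.

\begin{lem}\label{l:good}
The pre-$n$-angulation given by $\Theta$ satisfies {\rm (F4)} if and only if
$\Theta$ is good.
\end{lem}

\begin{proof}
Assume (F4), and let $f\colon X\to Y$ be a chain map. Complete $\pa^1_X$ and
$\pa^1_Y$ to $n$-angles and apply (F4) to $(f^1,f^2)$. The resulting periodic
map is isomorphic to $f$ in $\cK$. On its source, target and cone, $\Theta$ is
represented by the identity. So $\Theta$ is good.

Conversely, let $\Theta$ be good and let $f\colon X\to Y$ be a periodic map of
$n$-angles. After a diagonal homotopy, $\Theta_{C(f)}$ is represented by
$1+\iota\kappa\pi$, where the maps $\kappa^j\colon\Sig X^j\to\Sig Y^{j-1}$
satisfy $\pa\kappa+\kappa\pa=0$. Define $h^j\colon X^j\to Y^{j-1}$ by
\[
h^1=\dots=h^n=0,\qquad h^{j+n}=\Sig h^j-\kappa^j\quad(j\in\mathbb Z).
\]
Then $f'=f+\pa h+h\pa$ is periodic and agrees with $f$ in degrees $1$ and $2$.
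Naturality of $\Theta$ with respect to the isomorphism
$1+\iota h\pi\colon C(f')\to C(f)$ gives
$\Theta_{C(f')}=1+\iota(\kappa-\Sig h+h\sh)\pi=1$.
\end{proof}

\subsection{Socle automorphisms}\label{ss:socle}
Fix a vertex $v$. Let $\chi\colon\Lam\to K$ be the corresponding character, and
let $\sigma\in e_v(\soc\Lam)e_v$ satisfy $\tr(\sigma)=1$. Thus
$x\sigma=\sigma x=\chi(x)\sigma$. Let $\eps\colon\Lam\to K$ be an additive map,
not necessarily $K$-linear, with
\[
\eps(xy)=\eps(x)\chi(y)+\chi(x)\eps(y).
\]
For $P\in\cF$ let $\bar P$ be the vector space with one basis element for each
summand of $P$ at $v$. Applying $\chi$ and $\eps$ to the entries of
$f\colon P\to Q$, we get linear maps $\bar f,\eps(f)\colon\bar P\to\bar Q$. We
assume:
\begin{itemize}
\item[(N)] If $s$ is a radical endomorphism in $\cF$ with $s^2=0$, then
$\eps(s)$ is nilpotent.
\end{itemize}
In particular $\eps(K\sigma)=0$. Hence $\vph(x)=x+\eps(x)\sigma$ is a ring
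automorphism of $\Lam$. It fixes the $e_i$, so it defines an automorphism
$\vph$ of $\cF$ which is the identity on objects.

\begin{prp}\label{p:twist}
If $(\cF,\Sig)$ has an $n$-angulation, then so does $(\cF,\vph\Sig)$. If
$\eps(\rad\Lam)=0$, the latter can be chosen to contain all minimal $n$-angles
of the former.
\end{prp}

\begin{proof}
We construct a good natural isomorphism $\omega_X\colon X\to\vph X$ on $\cK$.
Let $\cS$ be the ideal of matrices with entries in $K\sigma$. It is annihilated
on both sides by the radical, and $\vph$ is the identity modulo $\cS$.

(1) \emph{Definition.} A chain map $u\colon X\to Y$ with $u^0\in\cS$ is
null-homotopic. Indeed, we may assume that $Y$ is minimal. Then $\pa^0u^0=0$,
so $u^0$ factors through $\pa^{-1}$.

For each $X$ there is a chain map $\theta\colon X\to\vph X$ with
$\theta^0\in1+\cS$. If $X$ is in the normal form of~\ref{ss:acyclic}, then
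$\vph(\pa^0)\pa^{-1}=0$, and by~\eqref{e:hom} we can take $\theta^0=1$. In
general we transport $\theta$ along an isomorphism $g$, replacing it by
$\vph(g)\theta g^{-1}$. By the previous paragraph, the class $\omega_X$ of
$\theta$ is well defined and natural in $X$. The same construction for
$\vph^{-1}$ gives its inverse.

(2) \emph{We have $\omega_{X[1]}=\omega_X[1]$.} We may assume that $X$ is
minimal. Write $\pa=\pa^0$. If $z\colon X^1\to X^0$ satisfies $\pa z\pa=0$,
then $z\pa$ is radical of square zero. So $\eps(z\pa)=\bar z\,\eps(\pa)$ has
trace zero by (N), that is, $\tr(z(\vph(\pa)-\pa))=0$. These $z$ form the
annihilator of the subspace $\{\pa u\pa\}$. Hence $\vph(\pa)=\pa+\pa u\pa$ for
some $u$, and it follows that $\vph(\pa)(1-u\pa)=\pa$. Thus there is a chain
map $X\to\vph X$ with components $1-u\pa$ in degree $0$ and $1$ in degree $1$.
It represents $\omega_{X[1]}[-1]$ by definition, and $\omega_X$
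by~\eqref{e:hom}.

(3) \emph{$\omega$ is good.} Let $C=C(f)$ for a map $f\colon X\to Y$ of minimal
complexes. Represent $\omega_C$ by $\theta$ with $\theta^0=1+\xi\sigma$, where
$\xi\in\End_K(\bar C^0)$. By naturality and (2), there is a triangular chain
map $\theta'\colon C\to\vph C$ whose diagonal entries represent $\omega_{X[1]}$
and $\omega_Y$, and we may take $\theta'^0=1+\iota h\pi$ for some $h$. It
suffices to show that $\theta-\theta'$ is homotopic to $\iota\kappa\pi$ for a
chain map $\kappa\colon X[1]\to\vph Y$.

By~\eqref{e:dual}, this means that $\theta-\theta'$ pairs to zero with each
$z\colon\vph C\to C[-1]$ for which $\pi[-1]z\iota$ is null-homotopic. After a
homotopy, such a $z$ is triangular. Then so is
\[
s=\pa^{-1}z^0=-z^1\vph(\pa^0)\in\End(C^0),
\]
and $\tr(s\iota h\pi)=0$. It remains to prove that the linear map $\bar s\xi$
has trace zero.

The image of $\bar s\xi$ lies in the image $U$ of $\bar\pa^{-1}$, so we may
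compute the trace on $U$. Since $X$ is minimal, $U\subseteq\bar Y^0$. The
equation $\vph(\pa^0)\theta^0\pa^{-1}=0$ says that
$\eps(\pa^0)+\bar\pa^0\xi$ vanishes on $U$. Hence, on $U$,
\[
\bar s\xi=-\bar z^1\bar\pa^0\xi=\bar z^1\eps(\pa^0).
\]
Now consider the restriction $s_Y=\pa_Y^{-1}z_Y^0=-z_Y^1\vph(\pa_Y^0)$ of $s$
to $Y^0$. Since $Y$ is minimal, $s_Y$ is radical, $s_Y^2=0$ and
$\eps(s_Y)=-\bar z_Y^1\eps(\pa_Y^0)$. So $\bar s\xi$ agrees on $U$ with
$-\eps(s_Y)$, which is nilpotent by (N). This proves (3).

(4) Let $\Theta$ correspond to the given $n$-angulation. By
Lemma~\ref{l:good}, $\omega_{\Sig X}\circ\Theta_X$ is good and defines an
$n$-angulation of $(\cF,\vph\Sig)$. If $\eps(\rad\Lam)=0$ and $X$ is minimal,
then $\vph\Sig X=\Sig X$ and $\omega_{\Sig X}=1$. This gives the last claim.
\end{proof}

\section{Non-standard $n$-angulated categories}\label{s:nonstandard}

\begin{theo}\label{t:main}
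Let $n\geq 4$ and let $k$ be any field. There are a finite-dimensional
symmetric $k$-algebra $\Lam$ with $\rad^4\Lam=0$, a $k$-linear automorphism
$\Sig$ of $\proj\Lam$, and an $n$-angulation of $(\proj\Lam,\Sig)$ which is not
standard.
\end{theo}

\begin{rems}\label{r:main}
(a) The range of $n$ is optimal, since a triangulated category is a
$1$-cluster tilting subcategory of itself.

(b) The obstruction involves only the pair $(\proj\Lam,\Sig)$. It excludes all
ambient triangulated categories, whether or not they are $k$-linear or have an
enhancement.

(c) We use the following known source of $n$-angulations. Let $\Lam$ be a basic,
connected, non-semisimple selfinjective algebra with $\Lam/\rad\Lam$ separable.
If $\Omega^n(\Lam/\rad\Lam)\cong\Lam/\rad\Lam$, then the $n$-th syzygy of the
bimodule $\Lam$ is a twist of $\Lam$ by an algebra automorphism
\cite{GSS,Ha}. In that case $\proj\Lam$ is $n$-angulated, and its suspension is
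the tensor product with the inverse of this bimodule~\cite{Li}.
\end{rems}

\subsection{A small example}
Let $n\geq 4$ be even and $\Lam=k[x]/(x^3)$. The bimodule $\Lam$ is its own
second syzygy, so $\proj\Lam$ is $n$-angulated with the identity as suspension.
Let $\tr$ be the coefficient of $x^2$ and $\eps$ the coefficient of $x$. A
radical matrix $s$ satisfies $s^2=\eps(s)^2x^2$, so (N) holds. By
Proposition~\ref{p:twist}, $\proj\Lam$ is $n$-angulated with suspension
$\vph\colon x\mapsto x+x^2$.

Suppose that this category is standard. In $\HH(\proj\Lam)=\Lam$ we have
$[\vph x]-[x]=x^2$. Theorem~\ref{t:identities}(a), applied to $g=x$ and
$g'=-x$, gives $2x^2=0$. So $k$ has characteristic $2$. Then
Theorem~\ref{t:identities}(b) gives $x^2=0$, which is absurd.

\subsection{A family of algebras}\label{ss:family}
To treat all $n\geq 4$, put $m=\lceil n/2\rceil$. Let $Q$ be the quiver with
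vertices $1,\dots,m$, arrows $b_i\colon i\to i+1$ and $c_i\colon i+1\to i$ for
$1\leq i<m$, and a loop $a_i$ at each vertex $i$, except that $a_1$ is omitted
if $n$ is odd. We compose paths from left to right and read missing arrows as
zero. Note that there are always loops at $m-1$ and $m$.

Let $\mu_0,\dots,\mu_m$ be distinct elements of a field $K$, and put
$r_i=\mu_i-\mu_{i-1}$. Let $w$ be the function on paths of length three which
is invariant under rotation of cycles, takes the values
\[
w(a_ia_ia_i)=r_i,\qquad w(a_ib_ic_i)=1,\qquad w(a_{i+1}c_ib_i)=-1,
\]
and vanishes on all paths which are not rotations of these. For an arrow
$\alpha$ put $\rho_\alpha=\sum_{\beta,\gamma}w(\alpha\beta\gamma)\beta\gamma$,
and let $A=KQ/(\rho_\alpha)$, graded by path length. Explicitly, the relations
are
\[
a_ib_i=b_ia_{i+1},\qquad c_ia_i=a_{i+1}c_i,\qquad
r_ia_i^2+b_ic_i=c_{i-1}b_{i-1}.
\]

Let $\Lam$ be the graded algebra with the following basis: the idempotents
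$e_i$ in degree $0$; the arrows $\alpha$ in degree $1$; an element
$\alpha^*\in e_j\Lam e_i$ of degree $2$ for each $\alpha\colon i\to j$; and
elements $\sigma_i\in e_i\Lam e_i$ of degree $3$. The products of basis
elements of positive degree are
\[
\beta\gamma=\sum_\alpha w(\alpha\beta\gamma)\alpha^*,\qquad
\alpha\alpha^*=\sigma_i,\quad\alpha^*\alpha=\sigma_j
\quad(\alpha\colon i\to j),
\]
and zero otherwise. Associativity follows from the rotation invariance of $w$.
The form $\tr$ which is $1$ on each $\sigma_i$ and zero in lower degrees makes
$\Lam$ symmetric.

Algebras like $A$ are familiar from cluster tilting for curve
singularities~\cite{BIKR} and from central extensions of preprojective
algebras~\cite{ER}. The next two proofs use the argument of
Herschend--Iyama~\cite{HI} for selfinjective Jacobian algebras and the almost
Koszul duality of Brenner--Butler--King~\cite{BBK}. We give the details since
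we need all characteristics.

\begin{lem}\label{l:A}
The algebra $A$ is finite-dimensional and selfinjective. Its socle is the top
degree $A_{n-1}$, which is the sum of one-dimensional spaces $e_iA_{n-1}e_i$.
\end{lem}

\begin{proof}
The relations show that $a=\sum a_i$ and $y=\sum(b_ic_i+\mu_ia_i^2)$ are
central. In the polynomial ring $S=K[a,y]$ put $f_i=y-\mu_ia^2$ for
$0\leq i\leq m$, except that $f_0=a$ if $n$ is odd. These are pairwise coprime
and homogeneous, with $\deg a=1$ and $\deg y=2$. As an $S$-algebra, $A$ is
given by the arrows $b_i,c_i$ and the relations
\[
b_ic_i=f_ie_i,\qquad c_ib_i=f_ie_{i+1},\qquad f_0e_1=0,\qquad f_me_m=0.
\]
Without the last two relations, the paths between two given vertices would
span a free $S$-module on the shortest one. Put $F_i=f_0\cdots f_{i-1}$ and
$G_j=f_j\cdots f_m$. Imposing the last two relations, we find
\[
e_iAe_j\cong S/(F_i,G_j)\cong e_jAe_i\qquad(i\leq j).
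\]
In particular $e_iAe_i$ is an artinian complete intersection. Its socle is
one-dimensional, of degree $\deg(f_0\cdots f_m)-3=n-1$.

Multiplication by the shortest path in the opposite direction maps each of
$e_iAe_j$ and $e_jAe_i$ to $S/(F_i,G_i)$ and to $S/(F_j,G_j)$. These maps are
given by $f_i\cdots f_{j-1}$, so they are injective by coprimality. Hence every
non-zero right ideal of $A$ contains an element of
$\bigoplus_i\soc(e_iAe_i)$ with exactly one non-zero component, and the same
holds for left ideals. A linear form which is non-zero on each
$\soc(e_iAe_i)$ is therefore a Frobenius form. The description of the socle
follows as well.
\end{proof}

\begin{lem}\label{l:periodic}
We have $\Omega^n(\Lam/\rad\Lam)\cong\Lam/\rad\Lam$.
\end{lem}

\begin{proof}
On $E=\bigoplus_l\Lam e_l\otimes_KAe_l$ define
$\pa(\lambda\otimes p)=\sum_\alpha\lambda\alpha\otimes p\alpha$. Then
$\pa^2(\lambda\otimes p)=\sum_\alpha\lambda\alpha^*\otimes p\rho_\alpha=0$.
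Graded by the degree in $\Lam$, the summand with $\lambda\in e_i\Lam$ is
\[
Ae_i\xra{\ \cdot\beta\ }\bigoplus_{\beta\colon i\to j}Ae_j
\xra{\ \cdot\sum_\gamma w(\alpha\beta\gamma)\gamma\ }
\bigoplus_{\alpha\colon l\to i}Ae_l\xra{\ \cdot\alpha\ }Ae_i .
\]
The last two maps form the beginning of the projective resolution of a simple
left module, given by the arrows and relations. So the complex is exact at the
third term. The first two maps are obtained by applying $\Hom_A(-,A)$ to the
analogous sequence for a simple right module. Since $A$ is selfinjective, the
complex is exact at the second term. By Lemma~\ref{l:A}, the homology of $E$
thus has the basis $\sigma_i\otimes e_i$, $e_i\otimes p_i$ $(1\leq i\leq m)$,
where $p_i$ spans $e_iA_{n-1}e_i$.

Now grade $E$ by the degree in $A$. We obtain an exact sequence
\[
0\to\soc\Lam\to E^0\to E^1\to\cdots\to E^{n-1}\to\Lam/\rad\Lam\to0
\]
of left $\Lam$-modules, with projective terms $E^j$ and radical differentials.
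Finally, $\soc\Lam\cong\Lam/\rad\Lam$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $K$ be a finite extension of $k$ which is large enough for the choices
below, and let $\Lam$ be as in~\ref{ss:family}. It is also symmetric as a
$k$-algebra. By Lemma~\ref{l:periodic} and Remark~\ref{r:main}(c), the category
$\cF=\proj\Lam$ is $n$-angulated with a $K$-linear suspension $\Sig_0$.

Take $v=m-1$ and let $\eps$ be the coefficient of $a_v$. Let $s$ be a radical
matrix over $\Lam$ with $s^2=0$, and write its part of degree one as
$\sum s_\alpha\alpha$ with scalar matrices $s_\alpha$. The part of degree two
of $s^2=0$ says that the $s_\alpha$ satisfy the relations of $A$. As $a_v$ is
nilpotent in $A$, so is $\eps(s)=s_{a_v}$. Thus (N) holds, and by
Proposition~\ref{p:twist}, $(\cF,\vph\Sig_0)$ is $n$-angulated too.

Write $a=a_v$, $a'=a_m$, $b=b_v$, $c=c_v$, $r=r_v$ and $r'=r_m$. For
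$x,y,u\in K$ consider the endomorphism
\[
g(x,y,u)=\begin{pmatrix}xa&ub\\uc&ya'\end{pmatrix}
\]
of the sum of the projectives at $m-1$ and $m$. The multiplication table gives
\begin{align*}
g(x,y,u)^2&=\begin{pmatrix}(rx^2+u^2)\,a^*&u(x-y)\,c^*\\
u(x-y)\,b^*&(r'y^2-u^2)\,a'^*\end{pmatrix},\\
g(x,y,u)^3&=\begin{pmatrix}(rx^3+(2x-y)u^2)\,\sigma_v&0\\
0&(r'y^3+(x-2y)u^2)\,\sigma_m\end{pmatrix}.
\end{align*}

If $\operatorname{char}k\neq3$, let $\zeta\in K$ be a primitive cube root of
unity and take $(\mu_{m-2},\mu_{m-1},\mu_m)=(\zeta^2,1,\zeta)$. Put
$g=g(1,0,-\zeta)$ and $g'=g(0,\zeta,1)$. Then
\[
g^2=g'^2=\begin{pmatrix}a^*&-\zeta c^*\\-\zeta b^*&-\zeta^2a'^*\end{pmatrix},
\qquad
g^3=g'^3=\begin{pmatrix}-\zeta\sigma_v&0\\0&\zeta^2\sigma_m\end{pmatrix}.
\]

If $\operatorname{char}k=3$, choose $y\in K\setminus\mathbb F_3$ and take
$r=y+1$, $r'=-(y+1)/y^3$. Then $r$, $r'$ and $r+r'$ are non-zero, so
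$\mu_{m-2},\mu_{m-1},\mu_m$ are distinct. The element $g=g(1,y,1)$ satisfies
$g^3=0$, and we put $g'=-g$.

In both cases we choose the remaining $\mu_i$ so that all are distinct. The
pair $g,g'$ satisfies the hypotheses of Theorem~\ref{t:identities}(a). For
$e=g-g'$, the difference $\tr(\vph e)-\tr(e)$ is the trace of $\eps(e)$. This
is $1$ in the first case and $2$ in the second, so $[\vph e]\neq[e]$.

Suppose that both $n$-angulated categories were standard. Then
$[\Sig_0e]=(-1)^n[e]$ and $[\vph\Sig_0e]=(-1)^n[e]$. Applying $\vph$ to the
first equation and comparing with the second, we get $[\vph e]=[e]$, a
contradiction. So one of them has the required properties.
\end{proof}

\section{Non-uniqueness of the ambient category}\label{s:unique}

\begin{theo}\label{t:unique}
Let $n=d+2\geq 4$. There are triangulated categories $\cT$ and $\cT'$ with
$d$-cluster tilting subcategories stable under $[d]$, such that the resulting
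$n$-angulated categories are equivalent but $\cT$ and $\cT'$ are not triangle
equivalent. Both are Krull--Schmidt, have finitely many indecomposable objects,
and are Hom-finite over the field $\mathbb F_2(t^2)$.
\end{theo}

\subsection{An orbit category}\label{ss:orbit}
Let $K=\mathbb F_2(t)$, and let $B$ be the path algebra over $K$ of a linearly
oriented quiver of type $\mathsf A_{d+1}$, modulo the square of its radical.
Number the simple modules $L_i$ and their projective covers $P_i$ so that
$P_1=L_1$ and there are exact sequences
\begin{equation}\label{e:ses}
0\to L_i\to P_{i+1}\to L_{i+1}\to0\qquad(1\leq i\leq d).
\end{equation}
The category $\cD=\mathrm D^{\mathrm b}(\md B)$ is the derived category of a
quiver of type $\mathsf A_{d+1}$. Its Serre functor satisfies
$\Se^{d+2}\cong[d]$. The algebra $B$ is $d$-representation finite, so
$\cU=\add\{\Se^iB[-di]\mid i\in\mathbb Z\}$ is $d$-cluster tilting and stable
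under $\Se$ and $[d]$, see \cite[Section~6.1]{GKO}. Its indecomposable objects
form the single $\Se$-orbit
\[
\dots,\ P_1,\ P_2,\ \dots,\ P_{d+1},\ L_{d+1},\ P_1[d],\ \dots
\]
By Keller's theorem~\cite{Ke}, the orbit category $\cT=\cD/\Se$ is triangulated
and the projection is a triangle functor. The image $\cF$ of $\cU$ is
$d$-cluster tilting in $\cT$, is stable under $[d]$, and has one indecomposable
object.

Let $Y$ be indecomposable. There are non-zero non-invertible maps
$\Se^iY\to\Se^{i+1}Y$, and $\cD$ has no cycles of such maps between
indecomposables. Hence $\cD(Y,\Se^iY)$ vanishes for $i<0$, and by Serre duality
for $i>1$. So $\End_\cT(Y)\cong K[\sigma]/(\sigma^2)$. The whole construction
is obtained by scalar extension from $\mathbb F_2$, and
$\mathbb F_2[\sigma]/(\sigma^2)$ has no non-trivial automorphism. Therefore:
\begin{itemize}
\item[($*$)] If $Y$ is indecomposable and $Y[r]\cong Y$, then $[r]$ induces the
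identity of the commutative ring $\End(Y)$.
\end{itemize}

The Serre traces $t_X\colon\cD(X,\Se X)\to K$ satisfy $t_X(gf)=t_Y(\Se(f)g)$
for $f\colon X\to Y$ and $g\colon Y\to\Se X$. Taking $g=1$ shows that they are
$\Se$-invariant. So they define a non-degenerate trace on $\cT$. Thus
$\cT\simeq\proj\Lam$ for a symmetric algebra $\Lam$ as in
Section~\ref{s:twist}.

\begin{proof}[Proof of Theorem~\ref{t:unique}]
We identify $\cT$ with $\proj\Lam$ and write $\Sig_3$ for its suspension. Let
$Y$ be the image of $L_2$, and let $v$ be the corresponding vertex of $\Lam$.
Since $d\geq 2$, no shift of $Y$ lies in $\cF$. Put
$\eps(x)=\frac{d}{dt}\chi(x)$. This map is as in~\ref{ss:socle}, and it
vanishes on the radical, so (N) holds. A $3$-angulated category is the same as
a triangulated category~\cite{Ne}. Hence Proposition~\ref{p:twist} yields a
triangulated category $\cT'$ with the same underlying category as $\cT$ and
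with suspension $\vph\Sig_3$, which is linear over $\mathbb F_2(t^2)$.

The two suspensions agree on objects, so $\cF$ is also $d$-cluster tilting in
$\cT'$. As $\vph$ is the identity on each $\Sig_3^j\cF$, their $d$-th powers
agree on $\cF$. The triangles of $\cT$ given by~\eqref{e:ses} have radical
maps. So they are triangles of $\cT'$, and $\vph$ fixes their maps and all
shifts of these. By splicing, we get a non-zero minimal $n$-angle which belongs
to both standard $n$-angulations of $\cF$. Now
$\cF\simeq\proj K[\sigma]/(\sigma^2)$, and this $n$-angle is an additive
generator of the homotopy category of acyclic complexes over $\cF$.
By~\ref{ss:heller}, the two $n$-angulations coincide.

Finally, let $r\geq 1$ be minimal with $\Sig_3^rY\cong Y$. The automorphism
$\vph$ is trivial on $\End(\Sig_3^jY)$ for $0<j<r$. By ($*$), the functor
$(\vph\Sig_3)^r$ therefore acts on $\End(Y)$ as $\vph$, which sends $t$ to
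$t+\sigma$. So ($*$) fails in $\cT'$. Since ($*$) is invariant under triangle
equivalences, linear or not, $\cT$ and $\cT'$ are not equivalent.
\end{proof}

\end{document}
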